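\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{The Hebey--Vaugon conjecture for singular metrics\\ satisfying a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Notation}
\begin{tabular}{ll}
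$M$ & a compact connected smooth manifold without boundary, of dimension $n\ge3$\\
$N$, $c_n$ & $N=\frac{2n}{n-2}$, $c_n=\frac{n-2}{4(n-1)}$\\
$S_n$, $\mu_0$ & the unit sphere, of volume $\omega_n$, and $\mu_0=\frac14n(n-2)\omega_n^{2/n}$\\
$H^p_l$ & Sobolev space with $l$ derivatives in $L^p$; $H_1=H_1^2$\\
$H_{1,G}$, $H_{1,c}$ & the $G$-invariant, and the compactly supported, elements of $H_1$\\
$\Delta_g$, $L_g$ & $\Delta_g=-\nabla^i\nabla_i$, $L_g=\Delta_g+c_nR_g$, where $R_g$ is the scalar curvature\\
$B_r$, $u_B$ & the ball $\{|x|<r\}$ of $\R^n$, and the mean $\fint_Bu\,dx$\\
$U$ & the function $U(y)=(1+|y|^2)^{-(n-2)/2}$
\end{tabular}

\section*{Introduction}

This paper proves the Hebey--Vaugon conjecture in every dimension for metrics which may be discontinuous and singular everywhere. The hypothesis is a Hardy inequality with small constant for the first derivatives of the metric. We also show that the conjecture is false when the constant is large.

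Let a compact Lie group $G$ act smoothly on $M$ and preserve a metric $g$. Put
\[
E_g(\varphi)=\int_M\bigl(|d\varphi|^2+c_nR_g\varphi^2\bigr)dv,\qquad I_g(\varphi)=\frac{E_g(\varphi)}{\|\varphi\|_N^2},\qquad \mu_G(g)=\inf_{H_{1,G}(M)\setminus\{0\}}I_g,
\]
and let $k_G$ be the smallest cardinality of an orbit. We write $\mu(g)$ when $G$ is trivial.

\begin{problem}
Is $\mu_G(g)$ attained by a positive function $\varphi$?
\end{problem}

If so, $\varphi^{4/(n-2)}g$ is invariant and has constant scalar curvature. For smooth $g$ and trivial $G$ this is the Yamabe problem, whose solution was completed by Aubin \cite{Aub} and Schoen \cite{Sch}. Hebey and Vaugon reduced the equivariant case to the following statement.

\begin{conjecture}[Hebey--Vaugon \cite{HV}]
If $k_G<\infty$, then $\mu_G(g)<k_G^{2/n}\mu_0$, unless $G$ has a fixed point and $(M,g)$ is conformal to the round sphere.
\end{conjecture}

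They proved it for free actions, for $n\le11$, and for certain orders of vanishing of the Weyl tensor on a minimal orbit. Madani's thesis \cite{Mad} reached $n\le37$. He later treated the remaining orders \cite{Mad2}. For smooth metrics the conjecture thus follows from the positive mass theorem, which Brendle and Wang \cite{BW} have proved in all dimensions.

The thesis also considers singular metrics. For trivial $G$, it solves the problem when $g\in H^p_2$, $p>n$, is smooth in some ball. It leaves open the removal of that ball, the critical exponent $p=n/2$, and the conjecture for singular metrics. For trivial $G$, Zhang \cite{Zha} showed that $\mu(g)<\mu_0$ gives a solution when $g\in H^q_1$, $q>n$. Avalos, Cogo and Royo Abrego solved the problem on orientable three-manifolds for $g\in H_2^p$, $p>3$ \cite{ACR}, and for $p>2$ under an additional conformal condition \cite{ACR2}. The equivariant case is harder, since the test functions must concentrate on a minimal orbit, however bad the metric is there.

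Fix a smooth invariant metric $\bar g$ and a number $\Lambda\ge1$.

\medskip
\noindent\textbf{Hypothesis $(H_\eta)$.} \emph{The invariant metric $g$ belongs to $H_1$, satisfies $\Lambda^{-1}\bar g\le g\le\Lambda\bar g$, and for some constant $A$,}
\[
\bigl\|\,|\bar\nabla g|\,\varphi\bigr\|_2\le\eta\|d\varphi\|_2+A\|\varphi\|_2\qquad\text{for all }\varphi\in C^\infty(M).
\]
The norms are those of $\bar g$. The scalar curvature is then a distribution, and $E_g$ is a continuous quadratic form on $H_1(M)$.

\begin{main}\label{A}
There is $\eta_0=\eta_0(n,\Lambda)>0$ with the following property. If $g$ satisfies $(H_{\eta_0})$ and $k_G<\infty$, then
\[
\mu_G(g)\le k_G^{2/n}\mu_0 .
\]
If equality holds, then $G$ has a fixed point, and there is a homeomorphism $F:M\to S_n$ of class $H_1^n$ with $F^*g_{can}=\varphi^{4/(n-2)}g$, where $\varphi\in H_{1,G}(M)$ attains $\mu_G(g)$.
\end{main}

\begin{main}\label{B}
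If $g$ satisfies $(H_\eta)$ for every $\eta>0$, then $\mu_G(g)$ is attained by an invariant function $\varphi>0$, with $\varphi^p\in H_1(M)$ for all real $p$. The metric $\varphi^{4/(n-2)}g$ has constant scalar curvature in the sense of distributions.
\end{main}

Here are some uniformly elliptic metrics to which these theorems apply.
\begin{enumerate}
\item Both apply to all metrics in $H^n_1$, in particular to those in $H_2^{n/2}$.
\item Both apply if $|\bar\nabla g|\le A\,d(\cdot,\Sigma)^{\alpha-1}$, where $\Sigma$ is a closed submanifold and $\alpha>0$, with $\alpha>1/2$ in codimension one. (Use the Sobolev inequality on the normal fibres.) For each $q>2$, some of these metrics are not in $H^q_1$.
\item Theorem \ref{A} applies to conical singularities with $|\bar\nabla g|\le\varepsilon/d(\cdot,P)$, for small $\varepsilon$.
\end{enumerate}

The next theorem shows that these hypotheses cannot be weakened to a large constant, a fixed small constant, or a lower Sobolev exponent, respectively.

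\begin{main}\label{C}
There are uniformly elliptic metrics on $S_n$, smooth outside at most two points and in $H^p_2$ for all $p<n/2$, of each of the following kinds.
\begin{enumerate}
\item For $n=8$ and all $n\ge10$: metrics satisfying $(H_\eta)$ for some $\eta$, invariant under a group with $k_G=1$, with $\mu_G(g)$ arbitrarily large.
\item For all $n\ge3$ and $\eta>0$: a metric satisfying $(H_\eta)$ with $\Lambda=2$, for which $\mu(g)>0$ is not attained.
\item For all $n\ge3$: a continuous metric whose regular part carries no conformal metric of finite volume and constant scalar curvature.
\end{enumerate}
\end{main}

We do not know whether smallness is needed in Theorem \ref{A} when $n\le7$ or $n=9$. Other examples without minimizers, on orbifolds and edge-cone spheres, are in \cite{Via,AM}.

The proof of Theorem \ref{A} uses no Taylor expansion of the metric. We send a minimal orbit to infinity and construct, on each end, a conformal metric which has determinant one in harmonic coordinates. Its scalar curvature is exactly quadratic in its Christoffel symbols $\Gamma$. If $\Gamma\notin L^2$, a corrected bubble at a well chosen scale gives the strict inequality. If $\Gamma\in L^2$, there is a mass, and we prove a positive mass theorem with rigidity for it.

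The coordinates are in the spirit of Uhlenbeck's gauge \cite{Uhl}, and are found by Kuranishi's device for overdetermined systems. Related coordinates appear in \cite{LS,MR}. Correcting the bubble by a vector field is an idea of Brendle \cite{Bre}. The mass argument follows the scheme of Schoen--Yau \cite{SY} and Lohkamp \cite{Loh}, and ends with a Bochner argument as in \cite{Bar}. Positive mass theorems for $H_1^n$ metrics, under stronger asymptotic conditions, are in \cite{LL,LLS}. We rely on the smooth positive mass theorem (Theorem \ref{pmt}). For $n\ge8$ and $M$ not spin, we take it from the preprint \cite{BW}.

\section{Generalities and regularity theorems}

The letter $K$ denotes constants depending only on $n$ and $\Lambda$, while $A$ may depend on the metric. We assume $\eta\le\eta_0$ and decrease $\eta_0$ finitely many times. All exponents of integrability used in the proof of Theorem \ref{A} are bounded by a number $p_0(n)$, fixed before $\eta_0$.

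\subsection{Hardy's inequality}

Let $\M$ be the Banach space of tensor fields $W$ on $\R^n$ with finite norm
\[
\|W\|_\M=\sup\{\|Wv\|_2:\ v\in C_c^\infty,\ \|\nabla v\|_2\le1\}.
\]
We call $W$ \emph{small} if $\|W\|_\M\le K\eta$. Tensors defined on a subset are extended by zero. The norm is invariant under $W\mapsto rW(x_0+r\,\cdot)$. We have $\|W\|_\M\le K\|W\|_n$ and $|x|^{-1}\in\M$. If $B$ is a ball or the exterior of a ball, extending $v$ to $\R^n$ gives
\begin{equation}\label{hardy}
\|Wv\|_{L^2(B)}\le K\|W\|_\M\bigl(\|\nabla v\|_{L^2(B)}+\|v\|_{L^N(B)}\bigr).
\end{equation}
In particular $\int_B|W|^2\le K\|W\|_\M^2r^{n-2}$ on balls of radius $r$. So $\M\subset L^2((1+|x|)^{1-n}dx)$, a space on which singular integrals act.

If $\nabla f$ is small, Poincar\'e's inequality gives $\|f\|_{BMO}\le K\eta$. By the John--Nirenberg inequality, $e^{pf}\in L^N_\loc$ for $|p|\le p_0$. Applying \eqref{hardy} to truncations of $e^{pf}$ and absorbing, we get $e^{pf}\in H_{1,\loc}$.

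Let $\mathcal I=\Delta^{-1/2}$, let $\mathcal R_j=\partial_j\mathcal I$, and let $\mathsf M$ be the maximal operator.

\begin{theorem}[Maz'ya--Verbitsky {\cite[Theorem 2.1, Lemma 3.1]{MV}}]\label{mv}
\leavevmode
\begin{enumerate}
\item $\|\mathcal I(|W||W'|)\|_\M\le K\|W\|_\M\|W'\|_\M$.
\item Suppose $\|W'\|_{L^2(w)}\le c\|W\|_{L^2(w)}$ for all weights $w\in A_1$, with $c$ controlled by the $A_1$ constant of $w$. Then $\|W'\|_\M\le c'\|W\|_\M$, where $c'$ depends only on $n$ and on this control.
\end{enumerate}
\end{theorem}

The second statement applies to Fourier multipliers $p(D)$ with smooth symbol of degree $0$, and to $\mathsf M_{3/2}W=(\mathsf M|W|^{3/2})^{2/3}$. It also applies to commutators $[p(D),b]$, whose norm is proportional to $\|b\|_{BMO}$ \cite{ABKP}. Splitting the kernel of $\mathcal I$ at the optimal radius gives Hedberg's bound $\mathcal I(|W|^2)\le K\|W\|_\M(\mathsf M|W|^2)^{1/2}$. Hence
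\begin{equation}\label{hed}
\|\mathcal I(|W|^2)\|_p\le K\|W\|_\M\|W\|_p\qquad(p=5/2,\ 2n).
\end{equation}

\begin{lemma}\label{inv}
Fix an invertible symbol $p(\gamma,\xi)=\sum a_\alpha(\gamma)p_\alpha(\xi)$. The sum is finite, the $a_\alpha$ are smooth functions of a positive matrix $\gamma$, and the $p_\alpha$ are smooth matrix symbols of degree $0$. If $K^{-1}\le\gamma(x)\le K$ on $\R^n$ and $\partial\gamma$ is small, then $S=\sum a_\alpha(\gamma(x))p_\alpha(D)$ has an inverse of norm at most $K$ on $\M$, $L^{5/2}$ and $L^{2n}$. These inverses agree.
\end{lemma}

\begin{proof}
Cut off $p^{-1}$ in the variable $\gamma$ and expand it in a Fourier series $\sum e_m(\gamma)q_m(\xi)$. The $q_m$ decrease rapidly in every $C^l(S_{n-1})$. Put $S'=\sum e_m(\gamma(x))q_m(D)$. Each term of $S'S-1$ and of $SS'-1$ contains a commutator $[q_m(D),a_\alpha(\gamma)]$ or $[p_\alpha(D),e_m(\gamma)]$. The functions commuted have $BMO$ norm at most $K(1+|m|)\eta$. So both operators have norm at most $K\eta$, and a Neumann series concludes.
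\end{proof}

\subsection{The conformal Laplacian}

\begin{definition}
A metric is \emph{admissible} if each point has a chart in which $g=e^{2f}\gamma$, with $K^{-1}\le\gamma\le K$ and with $\partial\gamma$ and $\nabla f$ small.
\end{definition}

Metrics satisfying $(H_\eta)$ are admissible. In such a chart put $\Theta=e^{(n-2)f/2}$. The norms $\|v\|_N$, $\|dv\|_2$, $\|Wv\|_2$ of $g$ are comparable to the Euclidean norms of $\Theta v$, $\Theta\nabla v$, $W\Theta v$. Here $W$ is a one-form or a difference of connections. We say that a function $v$, or a one-form $\zeta$, is in $H_{1,\loc}(g)$ if $\Theta v$, or $e^{-f}\Theta\zeta$, is in $H_{1,\loc}$.

In $\nabla(\Theta v)=\Theta\nabla v+\frac{n-2}2\Theta v\nabla f$, the last term can be absorbed by \eqref{hardy}. Let $\langle v\rangle_B$ be the mean for the measure $\Theta\,dx$. On a ball $B$ of the chart we obtain, in the norms of $g$,
\begin{equation}\label{PH}
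\|v-\langle v\rangle_B\|_{N,B}\le K\|dv\|_{2,B},\qquad \|Wv\|_{2,B}\le K\|W\|_\M(\|dv\|_{2,B}+\|v\|_{N,B}).
\end{equation}
Consequently, if $Z\subset B$ and $\vol Z\ge K^{-1}\vol B$,
\begin{equation}\label{PZ}
\|v\|_{N,B}\le(\vol B/\vol Z)^{1/N}\|v\|_{N,Z}+K\|dv\|_{2,B}.
\end{equation}
On the exterior of a ball, for $v$ vanishing near infinity, we get in the same way
\begin{equation}\label{ext}
\|v\|_N\le K\|dv\|_2,\qquad\|Wv\|_2\le K\|W\|_\M\|dv\|_2 .
\end{equation}

Let $D$ be a torsion-free connection and $\Gamma=\nabla-D$. For smooth data,
\begin{equation}\label{scal}
R_g=g^{ij}\mathrm{Ric}^D_{ij}+\dv V+Q,\quad V^k=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ij},\quad Q=g^{ij}(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}).
\end{equation}
As in \cite{LL}, we define $\int R_gv^2$ by integrating $\dv V$ by parts. On a compact set, a partition of unity and \eqref{PH} give
\begin{equation}\label{gar}
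\Bigl|\int R_gv^2\,dv\Bigr|\le K\eta\|dv\|_2^2+A\int\Theta^2v^2dx .
\end{equation}

Mollify $f$ and $\gamma$. The derivatives of $f_j$ and $\gamma_j$ stay small and converge in $L^2_\loc$. By the exponential bounds above, $e^{pf_j}\to e^{pf}$ and $e^{p(f-f_j)}\to1$ in $H_{1,\loc}$. Moreover $W_jv_j\to Wv$ in $L^2_\loc$ whenever the $W_j$ are small, $W_j\to W$ in $L^2_\loc$ and $v_j\to v$ in $H_{1,\loc}$. Therefore $C_c^\infty$ is dense in $H_{1,c}(g)$, and the usual integral identities extend to admissible metrics. In particular
\[
E_{u^{4/(n-2)}g}(v)=E_g(uv),
\]
and in \eqref{scal} one may use any flat torsion-free connection with small coefficients.

\subsection{Regularity for Yamabe type equations}

\begin{lemma}\label{reg}
Let $g$ be admissible on a connected manifold and let $h\in L^{n/2}_\loc$. Let $0\le u\in H_{1,\loc}(g)$ be a nonzero weak solution of $L_gu=hu$. Then $u>0$ almost everywhere, and $u^{4/(n-2)}g$ is admissible.
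\end{lemma}

\begin{proof}
After a conformal change, the equation on a small ball reads
\[
-\partial_i(\gamma^{ij}\partial_ju)+(\partial_ib^i+c)u=0,
\]
with $\partial\gamma$, $b$ and $|c|^{1/2}$ small. Extend the coefficients to $\R^n$ with the same bounds, cutting $\gamma$ off to its mean value. A function $u_0=e^\ell$ with $\partial_j\ell=\mathcal R_jw$ is a solution provided that
\[
\mathcal R_i\gamma^{ij}\mathcal R_jw=\mathcal R_ib^i+\mathcal I(c-\gamma^{ij}\mathcal R_iw\,\mathcal R_jw).
\]
Up to a commutator, Lemma \ref{inv} inverts the operator on the left. By Theorem \ref{mv} and the contraction principle there is a small solution $w$.

Now $u_0^2$ is an $A_2$ weight, and $z=u/u_0$ solves $\partial_i(u_0^2\gamma^{ij}\partial_jz)=0$ on the ball. By \cite{FKS}, $z$ is continuous and satisfies Harnack's inequality. It is therefore positive or identically zero, and connectedness excludes the second case. Caccioppoli's inequality gives $\|u_0v\nabla z\|_2\le K\operatorname{osc}(z)\|u_0\nabla v\|_2$. Replacing $v$ by $v/u_0$ shows that $\nabla\log z$ is small on sufficiently small balls.
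\end{proof}

\section{Existence of solutions in the presence of symmetries}

\begin{proposition}\label{exist}
If $g$ satisfies $(H_\eta)$ for every $\eta$ and $\mu_G(g)<k_G^{2/n}\mu_0$, then $\mu_G(g)$ is attained. The case $k_G=\infty$ is allowed.
\end{proposition}

\begin{proof}
A bounded conformal change makes $dv_g=dv_{\bar g}$. We first claim that for each $\varepsilon>0$, each point has a neighbourhood in which $\|dv\|_2^2\ge(\mu_0-\varepsilon)\|v\|_N^2$ for compactly supported $v$.

Suppose not. Take a chart with $dv_g=dx$, and cut $g^{-1}$ off to its mean value on shrinking balls. This gives uniformly elliptic matrices $\alpha_j$ on $\R^n$ with $\det\alpha_j\ge1$ and $\|\alpha_j\|_{BMO}\to0$, whose Sobolev constants tend to some $s\in(0,\mu_0)$. Take almost minimizers $v_j$ with $\|v_j\|_N=1$. After translations and dilations, $v_j\rightharpoonup v\ne0$ \cite{Sol}, and a subsequence of $\alpha_j$ tends almost everywhere to a constant matrix. With $t=\|v\|_N^N>0$, the Brezis--Lieb lemma \cite{BL} gives $s\ge\mu_0t^{2/N}+s(1-t)^{2/N}>s$. This proves the claim.

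Let $\varphi_j\rightharpoonup\varphi$ be a normalized minimizing sequence, and put $t=\|\varphi\|_N^N$. By the claim and Lions' lemma \cite{Lio}, $|\varphi_j-\varphi|^Ndv$ converges to a sum of atoms of masses $t_i$, with $\sum t_i=1-t$ and
\[
\liminf\|d(\varphi_j-\varphi)\|_2^2\ge\mu_0\sum t_i^{2/N}.
\]
Invariance gives $t_i\le(1-t)/k_G$. Multiplication by $\bar\nabla g$ is compact from $H_1$ to $L^2$, so the curvature term is weakly continuous. Hence
\[
\mu_G(g)\ge\mu_G(g)\,t^{2/N}+k_G^{2/n}\mu_0(1-t)^{2/N}
\]
if $k_G<\infty$, and this forces $t=1$. If $k_G=\infty$ there are no atoms. In both cases $\varphi$ is a minimizer.
\end{proof}

\section{Choice of the metric and of the coordinates}

\begin{proposition}\label{gauge}
Let $G_0\subset O(n)$ be compact. Let $\gamma$ be a $G_0$-invariant metric on $\R^n$ with $\det\gamma=1$, $K^{-1}\le\gamma\le K$ and $\partial\gamma$ small. There is an equivariant homeomorphism $y$ of $\R^n$, with $y(0)=0$ and $y,y^{-1}\in H^{2n}_{1,\loc}$, whose differential $J$ has the following properties.
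\begin{enumerate}
\item $\det J>0$, and the flat connection $C=J^{-1}\partial J$ is small.
\item On every ball $B$,
\begin{equation}\label{J}
\Bigl(\fint_B|J_B^{-1}J-\Id|^{p_0}+|J^{-1}J_B-\Id|^{p_0}\Bigr)^{1/p_0}\le K\eta .
\end{equation}
\item For $\hat g=(\det J)^{2/n}\gamma$, the tensor $\Gamma=\nabla^{\hat g}-C$ is small, and $\Gamma^k_{kj}=0$, $\hat g^{ij}\Gamma^k_{ij}=0$.
\end{enumerate}
\end{proposition}

From \eqref{J} and Morrey's inequality we get, with volumes taken for $\hat g$,
\begin{equation}\label{J2}
\begin{gathered}
J_{B_{2r}}^{-1}J_{B_r}=\Id+O(\eta),\qquad\vol B=(1+O(\eta))\,|B|\det J_B,\\
|J_{B_r}^{-1}y(x)-x|\le K\eta r\quad\text{for }|x|\le r .
\end{gathered}
\end{equation}

\begin{proof}
We regard a tensor $C^k_{ij}$, symmetric in $i,j$, as a matrix-valued one-form. Put
\[
(TC)^k=\gamma^{ij}C^k_{ij}+\tfrac{n-2}n\gamma^{kl}C^m_{ml},\qquad b^k=-\partial_i\gamma^{ik}.
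\]
The first identity in 3 is automatic, and the second reads $TC=b$. So we must solve $dC+C\wedge C=0$ and $TC=b$. In the first two steps we replace $b$ by its restriction to $\{|b|+|x|\le j\}$.

\emph{Step 1: the connection.} Consider the matrix-valued two-forms $F^k_{l,ij}$ whose cyclic sum in $l,i,j$ vanishes. They include $C\wedge C$. Among them, the image of $C\mapsto\xi\wedge C$ is the kernel of $F\mapsto\xi\wedge F$. Indeed, if $\xi=dx^1$ and $\xi\wedge F=0$, take $C^k_{jl}=F^k_{l,1j}$ for $j\ge2$ and $C^k_{11}=0$, and complete by symmetry.

Let $\mathcal P$ be the multiplier whose symbol is the pseudo-inverse of $C\mapsto i\xi\wedge C$. Then $|\mathcal PF|\le K\mathcal I|F|$, and $\Pi=d\mathcal P$ is the orthogonal projection onto closed forms. Put $(\mathcal Rw)^k_{ij}=\mathcal R_i\mathcal R_jw^k$, so that $d\mathcal R=0$. The symbol of $S=T\mathcal R$ is
\[
-|\xi|^{-2}\bigl(\gamma^{-1}(\xi,\xi)\Id+\tfrac{n-2}n(\gamma^{-1}\xi)\otimes\xi\bigr),
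\]
which is invertible. By Lemma \ref{inv} and Theorem \ref{mv}, iteration from $0$ converges in $\M$ to a small invariant solution of
\[
C=\mathcal RS^{-1}b+(\mathcal RS^{-1}T-1)\mathcal P(C\wedge C).
\]
By \eqref{hed}, the iterates are bounded in $L^{5/2}\cap L^{2n}$, so $C$ lies in this space.

We have $TC=b$, and $F=dC+C\wedge C=(1-\Pi)(C\wedge C)\in L^2$. Since $\Pi F=0$, the Bianchi identity $dF=F\wedge C-C\wedge F$ gives
\[
\|F\|_2\le K\|dF\|_{\dot H^{-1}}\le K\|C\|_\M\|F\|_2 .
\]
Hence $F=0$.

\emph{Step 2: the coordinates.} A flat connection with coefficients in $L^{2n}$ has a parallel frame of class $H^{2n}_{1,\loc}$ \cite{Mar}. So there is a continuous $J:\R^n\to GL^+(n)$ with $\partial_iJ=JC_i$. By the symmetry of $C$, $J=Dy$ for a $C^1$ map $y$.

Let $d$ be the left-invariant Riemannian distance on $GL^+(n)$. Then $|X^{\pm1}-\Id|\le e^{d(X,\Id)}-1$ and $|\nabla d(J,X)|\le|C|$ for every $X$. Integrating along segments in a ball $B$ of radius $r$, we find
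\[
\fint_B\fint_Bd(J(x),J(x'))\le Kr\fint_B|C|\le K\eta .
\]
Thus for some $x_0$, the function $d(J,J(x_0))$ has both mean on $B$ and $BMO$ norm at most $K\eta$. The John--Nirenberg inequality gives \eqref{J}, first with $J(x_0)$ in place of $J_B$ and then with $J_B$.

The function $d(J,\Id)$ has gradient in $L^{5/2}\cap L^{2n}$, so it is bounded. By Hadamard's theorem, $y$ is a diffeomorphism of $\R^n$. The conditions $y(0)=0$ and $J_{B_1}=\Id$ determine $y$, which is therefore equivariant.

\emph{Step 3: the limit $j\to\infty$.} By \eqref{J} and \eqref{J2}, the maps $y_j$ are uniformly proper, and $y_j^{\pm1}$ are bounded in $H^{2n}_{1,\loc}$. Also $J_j$ is bounded in $H^{3/2}_{1,\loc}$. Along a subsequence, $y_j^{\pm1}$ converge locally uniformly, $J_j\to J$ almost everywhere, and $C_j\rightharpoonup C$ in $L^2_\loc$. The equations $\partial J=JC$ and $TC=b$ and the estimates pass to the limit.
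\end{proof}

Since $J^{\pm1}\in L^{p_0}_\loc$, the chain rule and the change of variables formula hold for $y$. We pass freely between the coordinates $x$ and $y$.

\begin{lemma}\label{end}
Let $g$ satisfy $(H_\eta)$ and let $G_0$ be the stabilizer of a point $P$, acting on $T_PM=\R^n$. There is an equivariant smooth diffeomorphism $\Phi$ from a neighbourhood of infinity in $\R^n$ onto a punctured neighbourhood of $P$, with $\Phi(x)\to P$ at infinity. Near infinity, $\Phi^*g$ is conformal to a metric $\gamma$ as in Proposition \ref{gauge}.
\end{lemma}

\begin{proof}
Use normal coordinates $\xi$ for $\bar g$ at $P$. Let $\kappa$ be a radial mollifier supported in $B_1$, and put $\alpha(r)=\int g(r\xi)\kappa(\xi)d\xi$. This matrix commutes with $G_0$. For small $r$, the $BMO$ bound gives $r|\alpha'|+r^2|\alpha''|\le K\eta$. In particular $|\alpha(r)-\alpha(r')|\le K\eta(r-r')/r'$ for $r'<r$. So $\Psi(\xi)=\alpha(|\xi|)^{-1/2}\xi$ is bi-Lipschitz near $0$, and it is smooth away from $0$.

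Put $\Phi(x)=\Psi(x/|x|^2)$ and $\gamma^0=|x|^4\Phi^*g$. On $\{1/2<|x|<4\}$, and for large $s$, the map $s\Phi(sx)$ is $K\eta$-close in $C^2$ to $\alpha(1/s)^{-1/2}x/|x|^2$. The latter map pulls the constant metric $\alpha(1/s)$ back to $|x|^{-4}\Id$. Hence, on this annulus,
\[
\|\gamma^0(s\,\cdot)-\Id\|_n+\|\partial(\gamma^0(s\,\cdot))\|_\M\le K\eta .
\]
By a dyadic partition of unity and the classical Hardy inequality, $\|W\|_\M$ is at most $K$ times the supremum of its norms on dyadic annuli. It remains to cut $\gamma^0$ off to $\Id$ on one large annulus and to normalize the determinant.
\end{proof}

\section{Computations on the scalar curvature}

Let $\hat g$ be as in Proposition \ref{gauge}. Let $a$ be the matrix of $\hat g^{-1}$ in the coordinates $y$, and put $h=a-\Id$. In these coordinates $\det a=1$ and $\partial_ia^{ij}=0$. In \eqref{scal} we have $V=0$, so
\begin{equation}\label{Rhat}
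R_{\hat g}=-\tfrac14a^{kl}\hat g_{ip}\hat g_{jm}\,\partial_ka^{ij}\partial_la^{pm}+\tfrac12\hat g_{ij}\,\partial_la^{ik}\partial_ka^{jl},\qquad|R_{\hat g}|\le K|\Gamma|^2 .
\end{equation}
The matrix $a$ may be unbounded. To control it we use
\[
\rho=|\log a|,\qquad\phi=e^{q\rho}-1,\qquad q=20n .
\]
Below, $|\partial h|$ is the Euclidean norm in $y$, and $|\Gamma|$, $|d\phi|$ are norms for $\hat g$. From $|d\log a|\le|a^{-1/2}(da)a^{-1/2}|\le K|\Gamma|$ we get the pointwise bounds
\begin{equation}\label{pt}
\begin{gathered}
|h|\le K\phi,\qquad|\partial h|+|d\phi|\le K(1+\phi)|\Gamma|,\qquad|\Gamma|^2\le K|\partial h|^2+K\phi|\Gamma|^2,\\
\bigl|R_{\hat g}+\tfrac14|\partial h|^2-\tfrac12\partial_lh^{ik}\partial_kh^{il}\bigr|\le K\phi|\Gamma|^2,\qquad\bigl|\tr h-\tfrac12|h|^2\bigr|\le K\min(\rho,1)\phi^2 .
\end{gathered}
\end{equation}
The last one uses $\det a=1$. By \eqref{PH} and absorption, on every ball $B$ in the coordinates $x$,
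\begin{equation}\label{abs}
\|d\phi\|_{2,B}+\|(1+\phi)\Gamma\|_{2,B}\le K\|\Gamma\|_{2,B}+K\eta\|\phi\|_{N,B}.
\end{equation}
We shall also use the identity
\begin{equation}\label{Uid}
\partial_iU\partial_jU=c_n\partial_i\partial_j(U^2)+\vartheta\delta_{ij},\qquad\vartheta=\tfrac{(n-2)^2}{2(n-1)}(1+|y|^2)^{1-n}.
\end{equation}

Put $\mathcal F(v)=E_{\hat g}(v)-\mu_0\|v\|_N^2$. We may replace $y$ by $Xy$, where $\det X>0$ and $X$ commutes with $G_0$. This leaves $\Gamma$ unchanged, multiplies $\hat g$ by a constant, and replaces $a$ by $(\det X)^{-2/n}XaX^T$. Both $\mathcal F$ and $|\Gamma|^2dv$ are multiplied by $(\det X)^{2/N}$.

\begin{proposition}\label{test}
There are invariant functions $v_i\in H_{1,c}(\hat g)$, tending to $1$ in $H_{1,\loc}(\hat g)$, such that:
\begin{enumerate}
\item if $\Gamma\in L^2(\hat g)$, then $\mathcal F(v_i)\to c_n\int R_{\hat g}\,dv$;
\item if $\Gamma\notin L^2(\hat g)$, then $\mathcal F(v_i)\to-\infty$.
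\end{enumerate}
In the first case $y$ can be chosen, without changing $\hat g$, so that $\phi\in L^N$ and $d\phi,\ \phi\Gamma\in L^2$.
\end{proposition}

\begin{proof}
The functions below are not compactly supported. The estimates we prove show that cutting them off at a large enough value of $|y|$ changes $\mathcal F$ as little as we like.

\emph{First case.} Apply \eqref{PH} to $\log a$ on $B_r$ and let $r\to\infty$. We get a constant trace-free matrix $L$, commuting with $G_0$, with $\log a-L\in L^N$. After replacing $y$ by $e^{-L/2}y$, we have $\min(\rho,1)\in L^N$. Now \eqref{abs}, and \eqref{PZ} with $Z=B_r\cap\{\rho\le1\}$, give the last assertion.

Take $v_i=U(y/i)$. Since $U$ is extremal for the Sobolev inequality and $\dv h=0$, \eqref{Uid} gives
\[
\mathcal F(v_i)=\int i^{-2}\vartheta(y/i)\tr h\,dy+c_n\int R_{\hat g}v_i^2\,dy .
\]
Here $\tr h\in L^{N/2}$, and $i^{-2}\vartheta(y/i)\rightharpoonup0$ in the dual space $L^{n/2}$. This proves 1.

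\emph{Second case: choice of the scales.} Put $\nu(r)=\int_{B_r}|\Gamma|^2dv$ and $\tau=\frac{n-2}2+\frac18$. By \eqref{PH} and \eqref{J2}, $\nu(r)\le Ar^{n-2+K\eta}$ for $r\ge1$. Choose $r_i$ maximizing $r^{-2\tau}\nu(r)$ on $[i,\infty)$. Then $\nu(tr_i)\le t^{2\tau}\nu(r_i)$ for $t\ge1$.

For each $i$ replace $y$ by $X_iy$, so that
\[
\vol B_{r_i}=1,\qquad\langle\log a\rangle_{B_{r_i}}=0 .
\]
The second condition says that $\Id$ is the Cartan barycentre of $a$ in $SL(n)/SO(n)$. This barycentre is unique, so $X_i$ can be taken to commute with $G_0$. Let $\mathcal F_i$ be the new functional, and $\sigma_i=\|\Gamma\|_{2,B_{r_i}}$ in the new metric. Then
\begin{equation}\label{scale}
\sigma_i\le K\eta,\qquad\mathcal F=\nu(r_i)\,\sigma_i^{-2}\mathcal F_i .
\end{equation}

By \eqref{PH}, $\|\rho\|_{N,B_{r_i}}\le K\sigma_i$. Put $n_l=\|\phi\|_{N,B_{2^lr_i}}$. From \eqref{PZ}, \eqref{abs} and \eqref{J2},
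\[
n_0\le K\sigma_i,\qquad n_{l+1}\le2^{(n-2)/2}(1+K\eta)n_l+K\sigma_i2^{l\tau}.
\]
Hence $n_l\le K\sigma_i2^{l\tau}$.

There is a point of $B_{r_i}$ where both $\rho\le1$ and $|J_{B_{r_i}}^{-1}J-\Id|\le1/2$. So $J_{B_{r_i}}$ has bounded distortion. As the volume is $1$, the matrix $r_iJ_{B_{r_i}}$ and its inverse are bounded by $K$. Put $D_t=\{|y|<t\}$. By \eqref{J2}, $X_i\to0$, $B_{r_i}\subset D_K$, and $D_t\subset B_{Kt^{1+K\eta}r_i}$ for $t\ge1$. With \eqref{abs} and \eqref{PH}, we obtain for $t\ge1$
\begin{equation}\label{growth}
\|\phi\|_{N,D_t}^2+\int_{D_t}\bigl(|\partial h|^2+t^{-2}\phi^2\bigr)\le K\sigma_i^2t^{n-3/2},\qquad\int_{D_t}\phi|\Gamma|^2\le K\eta\,\sigma_i^2t^{n-3/2}.
\end{equation}
Together with \eqref{pt}, this gives
\begin{equation}\label{nontriv}
\int|\partial h|^2U^2\,dy\ge K^{-1}\sigma_i^2 .
\end{equation}

\emph{Second case: the test functions.} Suppose that for some $m$ and infinitely many $i$ there is an invariant $w_i\in C_c^\infty(\{1/m<|y|<m\})$ with $\mathcal F_i(U+\sigma_iw_i)\le-\sigma_i^2/m$. Then $v_i=(U+\sigma_iw_i)(X_iy)$ tends locally to $1$, and \eqref{scale} proves 2.

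So if no $\eta_0$ works, we can choose for each $m$ a metric with $\eta\le1/m$, a group and a scale for which
\begin{equation}\label{contra}
\mathcal F_m(U+\sigma_mw)>-\sigma_m^2/m
\end{equation}
for all invariant $w\in C_c^\infty(\{1/m<|y|<m\})$. Here $\sigma_m\to0$. By \eqref{growth}, along a subsequence, $h_m/\sigma_m\to\bar h$ weakly in $H_{1,\loc}$ and strongly in $L^2_\loc$. The limit is trace-free and divergence-free. We may assume that $\sigma_m^{-2}\int|\partial h_m|^2U^2\to e$. Then $e>0$ by \eqref{nontriv}, and $e\ge\int|\partial\bar h|^2U^2$.

Because $2n-4>n-\frac32$, \eqref{growth} makes the tails of the following integrals uniformly small. Using \eqref{pt}, \eqref{Uid} and $\dv h_m=0$, we get
\begin{align*}
\sigma_m^{-2}\int h_m(\nabla U,\nabla U)&=\sigma_m^{-2}\int\vartheta\tr h_m\longrightarrow\tfrac12\int\vartheta|\bar h|^2,\\
\sigma_m^{-2}\int R_mU^2&\longrightarrow-\tfrac e4+\tfrac12\int\bar h^{ik}\bar h^{il}\partial_k\partial_l(U^2).
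\end{align*}
In the first line we used that $\phi/\sigma_m$ is bounded in $L^N_\loc$ and that $\rho\to0$ locally in measure. In the second we used $\partial_lh^{ik}\partial_kh^{il}=\partial_k\partial_l(h^{ik}h^{il})$.

Let $\mathcal Q_0(w)\ge0$ be the coefficient of $t^2$ in $\|\nabla(U+tw)\|_2^2-\mu_0\|U+tw\|_N^2$. Put
\begin{equation}\label{Qdef}
\mathcal Q(\bar h,w)=\mathcal Q_0(w)+\int\Bigl(2\bar h(\nabla U,\nabla w)+\tfrac12|\bar h\nabla U|^2-\tfrac{c_n}4|\partial\bar h|^2U^2\Bigr)dy .
\end{equation}
Fix $w\in C_c^\infty(\R^n\setminus\{0\})$ and let $w_m$ be its average over the $m$-th group. Averaging does not change $\int h_m(\nabla U,\nabla w)$. It does not increase the convex $O(n)$-invariant form $\mathcal Q_0$. Hence, by \eqref{Uid} again,
\[
\limsup\sigma_m^{-2}\mathcal F_m(U+\sigma_mw_m)\le\mathcal Q(\bar h,w)-\tfrac{c_n}4\Bigl(e-\int|\partial\bar h|^2U^2\Bigr).
\]
By Lemma \ref{second}, $\inf_w\mathcal Q(\bar h,w)\le0$, strictly unless $\bar h$ is constant. If $\bar h$ is constant, the bracket equals $e>0$. In both cases some $w$ makes the right side negative, contradicting \eqref{contra}.
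\end{proof}

\section{The positive mass theorem}

\begin{theorem}[\cite{SY,Wit,BW}]\label{pmt}
Consider a smooth complete scalar-flat manifold with one end. Suppose the metric on the end is $u^{4/(n-2)}\Id$, where $u=1+A_0|y|^{2-n}+O(|y|^{1-n})$. Then $A_0\ge0$.
\end{theorem}

This is classical if $n\le7$ or if the manifold is spin. In general it follows from \cite[Corollary 1.6]{BW}, after a small conformal change which makes the scalar curvature positive.

Let $g$ satisfy $(H_\eta)$, let $P$ have an orbit of cardinality $k_G<\infty$, and put $M^\circ=M\setminus O_G(P)$. Transport the chart of Lemma \ref{end} to the $k_G$ ends by $G$. Patching conformal factors, we obtain an invariant admissible metric $\hat g$ on $M^\circ$, conformal to $g$, which far out on each end is the metric of Proposition \ref{gauge}.

In this section we assume $\Gamma\in L^2$, and we choose $y$ as in Proposition \ref{test}. Let $\D$ be the space of functions $\zeta\in L^N$ with $d\zeta\in L^2$. Radial cut-offs have bounded gradients in $L^n$, so $H_{1,c}$ is dense in $\D$. By \eqref{ext} and \eqref{gar}, $E=E_{\hat g}$ extends to a bounded quadratic form on $\R\oplus\D$. For $\psi=c+\zeta$ and a fixed compact set $\Omega$,
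\begin{equation}\label{gar2}
E(\psi)\ge A^{-1}\|\psi\|^2-A\Bigl(c^2+\int_\Omega\Theta^2\psi^2dx\Bigr),\qquad\|\psi\|^2=c^2+\|\zeta\|_N^2+\|d\zeta\|_2^2 .
\end{equation}
For smooth data, the infimum of $E$ on $1+\D$ is a negative multiple of the total mass of the conformal scalar-flat metric. So the next statement expresses that the mass is nonnegative.

\begin{proposition}\label{mass}
For any admissible metric on $M^\circ$ which equals $\hat g$ outside a compact set, the energy is not coercive on $\R\oplus\D$.
\end{proposition}

\begin{proof}
Suppose it is. We make the ends Euclidean, and then smooth the metric, preserving coercivity.

\emph{Step 1: flattening the ends.} As $a$ may be unbounded, it cannot simply be cut off. We first mollify $a$ and $y$ together, in the coordinates $x$. Let $\beta$ be smooth, equal to $0$ on $[0,1]$, positive on $(1,\infty)$ and equal to $1$ on $[2,\infty)$, with $0\le\beta'\le2$. For large $s$ put
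\[
\delta(x)=\tfrac1{100}|x|\,\beta(|x|/s),\qquad u'(x)=\int u(x+\delta(x)z)\kappa(z)\,dz .
\]
Apply this to $y$ and $a$. They are unchanged for $|x|\le s$ and become smooth for $|x|>s$. Let $J'=Dy'$, and let $B$ be the ball of centre $x$ and radius $\delta(x)$. By \eqref{J}, H\"older's inequality and $\int z\kappa=0$,
\begin{gather*}
J'=J_B(\Id+O(\eta)),\qquad|J'^{-1}\partial J'|\le K\mathsf M_{3/2}C+K\eta/|x|,\\
K^{-1}\le(\det J_B)^{2/n}J_B^{-1}a'J_B^{-T}\le K .
\end{gather*}
In the same way, $W=|a'^{-1/2}(\partial_xa')a'^{-1/2}|$ satisfies, for $|x|>s$ and in Euclidean norms,
\[
W\le K\mathsf M_{3/2}\Gamma,\qquad(\det J')^{1/N}W\le K\mathsf M_{3/2}(\Theta\Gamma1_{\{|x|>s/2\}}).
\]
For $|x|\ge2s$, moreover,
\[
|a'-\Id|\le K(|x|^n\det J')^{-1/N}\|\phi\|_{N,\{|x|>s\}},
\]
which tends to $0$ uniformly as $s\to\infty$. Put $a''=\Id+\chi(|x|/s)(a'-\Id)$, where $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. On each end define
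\[
g_s=J'^T(a'')^{-1}J' .
\]
Let $\Gamma_s$ be its connection minus $J'^{-1}\partial J'$. By the above and Theorem \ref{mv}, on the whole end $g_s$ has the form $e^{2f}\gamma$, with $\gamma$ uniformly elliptic and $\partial\gamma$, $\nabla f$, $\Gamma_s$ small. Also
\begin{equation}\label{tail}
\|\Gamma_s\|_{2,\{|x|>s\}}\le K\|\Gamma\|_{2,\{|x|>s/2\}}+K\|\phi\|_{N,\{|x|>s\}}\longrightarrow0 .
\end{equation}
For $|x|>3s$, $g_s$ is the pull-back of the Euclidean metric by $y'$. This map is a local diffeomorphism, and it is proper by \eqref{J2}. So it is a covering near infinity, hence a diffeomorphism there. The ends of $g_s$ are Euclidean.

\emph{Step 2: coercivity persists.} Let $E_s$ be the energy of $g_s$. It satisfies \eqref{gar2} uniformly in $s$. Suppose that $\|\psi_s\|=1$ and $\limsup E_s(\psi_s)\le0$ along a sequence $s\to\infty$. We may assume that the constants $c_s$ converge and that $\psi_s\rightharpoonup\psi\in\R\oplus\D$ locally. By \eqref{tail}, for $\psi^0\in\R\oplus H_{1,c}$,
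\[
E_s(\psi^0)\to E(\psi^0),\qquad E_s(\psi^0,\psi_s)\to E(\psi^0,\psi).
\]
Apply \eqref{gar2} to $\psi_s-\psi^0$, let $s\to\infty$, and then let $\psi^0\to\psi$. This gives $E(\psi)\le0$, so $\psi=0$. Then \eqref{gar2} gives $\|\psi_s\|\to0$, a contradiction. So $E_s$ is coercive for some $s$.

\emph{Step 3: smoothing.} A conformal change on a compact set makes $g_s$ locally uniformly elliptic. Mollify it on that set. The argument of Step 2 shows that coercivity persists. We now have a smooth metric with Euclidean ends.

The minimizer $\psi$ of $E$ on $1+\D$ solves $L\psi=0$. On the $\alpha$-th end, $\psi=1+A_\alpha|y|^{2-n}+O(|y|^{1-n})$, and
\[
0<E(\psi)=-(n-2)\omega_{n-1}\sum A_\alpha .
\]
So some $A_\alpha$ is negative. Let $\psi_\alpha$ be the solution tending to $1$ on this end and to $0$ on the others. By coercivity and the maximum principle, $0<\psi_\alpha\le\psi$. The conformal factor $\psi_\alpha^{4/(n-2)}$ closes up the other ends smoothly, and gives a metric contradicting Theorem \ref{pmt}.
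\end{proof}

\begin{proposition}\label{rigid}
Suppose $E$ is coercive on $\D$ and nonnegative on the invariant elements of $1+\D$. Then $k_G=1$. Moreover, there are an invariant scalar-flat admissible metric $g^*$ conformal to $\hat g$, and a homeomorphism $Y:M^\circ\to\R^n$ of class $H^{2n}_{1,\loc}$, with $Y^*\Id=g^*$. The map $Y$ conjugates $G$ to a group of Euclidean isometries.
\end{proposition}

\begin{proof}
The minimizer $\psi$ of $E$ on $1+\D$ is unique. It is therefore invariant, and nonnegative since $E(|\psi|)=E(\psi)$. As $E(c\psi+\zeta)=c^2E(\psi)+E(\zeta)$ for $\zeta\in\D$, Proposition \ref{mass} gives $E(\psi)=0$. By Lemma \ref{reg}, $g^*=\psi^{4/(n-2)}\hat g$ is admissible. It is scalar-flat, so coercivity gives it a Sobolev inequality $\|\zeta\|_N\le A\|d\zeta\|_2$.

\emph{Step 1: $g^*$ is Ricci-flat.} For one-forms, and in the metric $g^*$, put
\[
\mathcal B(\omega,\zeta)=\int\bigl(\dv\omega\,\dv\zeta-\nabla_i\omega_j\nabla^j\zeta^i\bigr)dv,
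\]
so that
\begin{equation}\label{boch}
\|\nabla\zeta\|_2^2=\|d\zeta\|_2^2+\|\dv\zeta\|_2^2-\mathcal B(\zeta,\zeta).
\end{equation}
For a smooth metric and compact supports, $\mathcal B(\omega,\zeta)=\int\mathrm{Ric}(\omega,\zeta)$.

In a chart where $g^*=e^{2f}\gamma$, take $\omega,\zeta\in e^fC_c^\infty$. Perturb $g^*$ by $t\bigl(\omega\odot\zeta-\frac1{n-2}\langle\omega,\zeta\rangle g^*\bigr)$, and $\hat g$ by $\psi^{-4/(n-2)}$ times this tensor. The energies $E_t$ depend smoothly on $t$ as bounded forms. Hence
\[
\inf_{1+\D}E_t=E_t(\psi)+O(t^2)=-c_nt\,\mathcal B(\omega,\zeta)+O(t^2).
\]
The last equality is the first variation of the total scalar curvature, extended by mollification. By Proposition \ref{mass} the left side is nonpositive for both signs of $t$. By density, $\mathcal B(\omega,\zeta)=0$ for all $\omega\in H_{1,\loc}(g^*)$ and $\zeta\in H_{1,c}(g^*)$.

\emph{Step 2: behaviour at infinity.} Here norms are taken for $\hat g$. Let $\beta$ be supported far out on an end and equal to $1$ near infinity. Let $\Xi$ be the convex function $\max(t^q,t^{-q})-1$, replaced by its tangent lines outside $[1/T,T]$. Then $|t\Xi'|\le q(1+\Xi)$ and $w=\Xi(\psi)\in\D$. Testing $L_{\hat g}\psi=0$ with $\beta^2\Xi(\psi)\Xi'(\psi)$ gives
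\[
\|d(\beta w)\|_2^2\le\|w\,d\beta\|_2^2+K\int|\Gamma|^2\beta^2w(1+w)\,dv .
\]
Absorb by \eqref{ext} and let $T\to\infty$. We find that $\phi^*=\phi+e^{q|\log\psi|}-1$ satisfies $\phi^*\in L^N$ and $d\phi^*\in L^2$ on the end, and that $d\log\psi\in L^2$. Testing with $v^2/\psi$ gives $\|v\,d\log\psi\|_2\le K\|dv\|_2$ for $v$ supported in the end. Hence
\begin{equation}\label{star}
(1+\phi^*)(|\Gamma|+|d\log\psi|)\in L^2 .
\end{equation}

Put $\omega^l=d(\beta y^l)$ on this end, extended by zero. By \eqref{star}, $\nabla\omega^l\in L^2(g^*)$. We claim that
\begin{equation}\label{sum}
\sum_l\mathcal B(\omega^l,\omega^l)=0 .
\end{equation}
Let $\chi$ be an invariant radial cut-off at distance $|x|\sim s$. Since $\mathcal B(\omega^l,\chi\omega^l)=0$, the sum is the limit of $-\int\langle d\chi,\alpha\rangle dv_{g^*}$ over this end, where
\begin{align*}
\alpha&=\sum_l\bigl(\omega^l\dv\omega^l-\tfrac12d|\omega^l|^2\bigr)\\
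&=\psi^{-4/(n-2)}\Bigl(2\sum_l\hat g(d\log\psi,dy^l)\,dy^l+\tfrac2{n-2}\tr a\ d\log\psi-\tfrac12d\tr a\Bigr).
\end{align*}
We used that the $y^l$ are harmonic for $\hat g$. As $\det a=1$, we have $d\tr a=\tr(ha^{-1}da)$. So the integral equals $c_n^{-1}\int\psi\,\hat g(d\chi,d\psi)\,dv_{\hat g}$, up to an error at most
\[
K\|d\chi\|_n\|\phi^*\|_N\bigl\||\Gamma|+|d\log\psi|\bigr\|_{2,\operatorname{supp}d\chi}\longrightarrow0 .
\]
Testing the equation with $\chi\psi$ shows that $\int\psi\,\hat g(d\chi,d\psi)\,dv_{\hat g}\to-E(\psi)/k_G=0$. This proves \eqref{sum}.

\emph{Step 3: parallel forms.} Norms are now taken for $g^*$. Let $\mathcal H$ be the completion of the one-forms in $H_{1,c}$ for the norm $\|\nabla\zeta\|_2$. By Kato's inequality, $\mathcal H\subset L^N$. Let $F$ be bounded with compact support, and solve $\Delta v=F$ with $v\in L^N$, $dv\in L^2$. We claim that $dv\in\mathcal H$.

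Consider any metric, solution $v$ and cut-off $0\le\lambda\le1$ such that $\zeta=\lambda^2dv\in H_{1,c}$ and $|\mathcal B(\zeta,\zeta)|\le\frac12\|\nabla\zeta\|_2^2$. Then \eqref{boch} and H\"older's inequality give
\[
\|\nabla\zeta\|_2\le K\|F\|_2+K\|d\lambda\|_{2n}\|\zeta\|_N^{1/2}\|dv\|_2^{1/2}.
\]
With the Sobolev inequality,
\begin{equation}\label{H2}
\|\nabla(\lambda^2dv)\|_2\le A\bigl(\|F\|_2+\|d\lambda\|_{2n}^2\|dv\|_2\bigr).
\end{equation}

First apply this on a small ball to the mollified metrics $g_j$. For them $|\mathcal B(\zeta,\zeta)|\le K\eta\|\nabla\zeta\|_2^2$, as one sees by integrating by parts the derivative terms of $\mathrm{Ric}$. Take the solutions of $\Delta_jv_j=F$ with $\Theta_jv_j=\Theta v$ on the boundary. Their energies are bounded, and $\Theta_jv_j\rightharpoonup\Theta v$ by uniqueness. Hence $dv\in H_{1,\loc}(g^*)$.

Next apply \eqref{H2} to $g^*$ itself, with cut-offs $\lambda(|y|/s)$. Since $\phi^*\in L^N$, we have $\|d\lambda\|_{2n}^{2n}\le As^{-n}$. This proves the claim.

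By \eqref{boch}, $F\mapsto dv$ extends to an isometry from $L^2$ to the exact forms in $\mathcal H$. So there are exact forms $\theta^l=dY^l\in\omega^l+\mathcal H$ with $\dv\theta^l=0$. By Step 1, $\mathcal B(\theta^l,\theta^l)=\mathcal B(\omega^l,\omega^l)$. Now \eqref{boch} and \eqref{sum} give $\nabla\theta^l=0$.

\emph{Step 4: conclusion.} The products $\langle\theta^l,\theta^m\rangle$ are constant. Since $\theta^l-\omega^l\in L^N$, $\phi^*\in L^N$ and the end has infinite volume, they equal $\delta^{lm}$. On any other end $\theta^l$ would be in $L^N$, which is impossible. So $k_G=1$ and $Y^*\Id=g^*$.

In a chart, $e^{-f}DY$ is bounded and in $H_1$. The sign of the Jacobian is therefore locally constant, and $Y$ is quasiregular. On $\{s<|y|<2s\}$ the matrix $D_yY$ has bounded $L^{4n}$ mean, and it tends to $\Id$ in measure after rescaling. By Morrey's inequality, $Y=y+o(|y|)$. So $Y$ is proper of degree one. By Reshetnyak's theorem \cite{Ric} it is open and discrete with positive local index, hence a homeomorphism. Finally, $G$ acts on parallel forms, so it acts on $Y$ by affine isometries.
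\end{proof}

\section{Around the Hebey--Vaugon conjecture}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $\mu_G(g)\ge k_G^{2/n}\mu_0$. If $u$ is a first eigenfunction of $L_g$, so is $|u|$, and so is the average of $|u|$ over $G$. The first eigenvalue is therefore positive, and $E_g$ is coercive on $H_1(M)$.

Take $M^\circ$ and $\hat g$ as in the previous section, without assuming $\Gamma\in L^2$. Let $\psi\in1+H_{1,c}$ be invariant. Let $\beta$ be an invariant cut-off equal to $1$ near infinity, supported far out on the ends where $\psi=1$. With $v_i$ from Proposition \ref{test}, put
\[
\psi_i=\psi+\beta(v_i-1).
\]
This function is invariant and compactly supported. It equals $v_i$ on each end outside a fixed compact set, and it tends locally to $\psi$. Thus $E(\psi_i)-k_GE_{\hat g}(v_i)$ has a finite limit, where $E_{\hat g}(v_i)$ is computed on $\R^n$. If $\Gamma\in L^2$, this limit is $E(\psi)-k_Gc_n\int_{\R^n}R_{\hat g}\,dv$.

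Also $\|\psi_i\|_N^N=k_G\|v_i\|_N^N+O(1)$ and $\|v_i\|_N\to\infty$. So $\|\psi_i\|_N^2=k_G^{2/N}\|v_i\|_N^2+o(1)$. By conformal invariance,
\[
0\le E(\psi_i)-k_G^{2/n}\mu_0\|\psi_i\|_N^2=k_G\mathcal F(v_i)+\bigl(E(\psi_i)-k_GE_{\hat g}(v_i)\bigr)+o(1).
\]
Proposition \ref{test} now shows that $\Gamma\in L^2$, and then that $E(\psi)\ge0$. Coercivity of $E_g$ gives $E(\zeta)\ge A^{-1}\|\zeta\|_N^2$. With \eqref{gar2}, $E$ is coercive on $\D$.

Proposition \ref{rigid} applies. We get $k_G=1$ and $Y^*\Id=u^{4/(n-2)}g$ for some invariant $u$. After a translation, $G$ fixes the origin of $\R^n$. Put $\varphi=2^{(n-2)/2}u\,U(Y)$. Cutting off $U$ and using the coercivity of $E_g$, we see that $\varphi\in H_{1,G}(M)$ and $I_g(\varphi)=\mu_0$. So $\mu_G(g)=\mu_0$ is attained. For $F$ we take $Y$ followed by the inverse stereographic projection, extended to $P$. It is in $H^n_1$ because $\varphi\in L^N$.
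\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} and Proposition \ref{exist} there is a minimizer $\varphi$. We may take $\varphi\ge0$ and $\|\varphi\|_N=1$. Averaging test functions over $G$ shows that $L_g\varphi=\mu_G(g)\varphi^{N-1}$ weakly. Apply Lemma \ref{reg} with $h=\mu_G(g)\varphi^{N-2}$ and arbitrarily small $\eta$. Then $\varphi>0$, and $d\log\varphi$ has arbitrarily small norm in $\M$ on small balls. Hence all powers of $\varphi$ are in $H_1$.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{1.} Given a metric $\Sigma$ on $S_{n-1}$, take $g=ds^2+\sin^2s\ \Sigma$ on $S_n$. It is conformal to the cylinder $\R\times\Sigma$. Near the poles $|\bar\nabla^jg|\le Ar^{-j}$, so it has the stated regularity. A linear group acting on $\Sigma$ fixes the poles, so $k_G=1$.

Let $e_t$, $0<t\le1$, be the $Sp(2)$-invariant metric on $S_7$ obtained by scaling the $S_3$ fibres of the Hopf fibration by $t$. Its volume is $t^3\omega_7$, and its scalar curvature is $6t^{-2}+48-12t^2$ \cite[Chapter 9]{Bes}.

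Let $Z$ be a manifold of dimension $n-7$ with bounded geometry, $R_Z\ge0$. Rescaling the Sobolev inequality of $Z$ gives $\int(|du|^2+\lambda u^2)\ge c\lambda^{7/n}\|u\|_N^2$ for $\lambda\ge1$. So every $Sp(2)$-invariant function on $(S_7,e_t)\times Z$ has Yamabe quotient at least
\begin{equation}\label{sq}
c\,t^{6/n}t^{-14/n}=c\,t^{-8/n},
\end{equation}
where $c$ depends only on the bounds for the geometry. For $n=8$ take $\Sigma=e_t$, $Z=\R$ and $t\to0$.

For $n\ge10$ put $d=n-8$ and $G=Sp(2)\times O(d)$. Let $X_1$ be $\R^8$ with an invariant metric of uniformly positive scalar curvature, ending in a cylinder over $e_t$. To obtain it, take a round cylindrical cap and then vary the parameter slowly from $1$ to $t$. Let $X_2$ be a fixed rotationally symmetric convex cap on $\R^d$ with a cylindrical end, scaled so that the cylinder has radius $L\ge1$. Form $\Sigma$ by gluing $X_1\times S_{d-1}(L)$ to $(S_7,e_t)\times X_2$ along a neck of length one. This is the linear $G$-sphere $\partial(D^8\times D^d)$.

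Let $\chi_1^2+\chi_2^2=1$ be a partition of unity varying along the neck. For small $t$ the curvature of the neck absorbs its gradients, so $2E(u)\ge E(\chi_1u)+E(\chi_2u)$. Let $u$ be invariant. The Sobolev inequality of $\R\times X_1$, which has dimension $9\le n$, gives
\[
E(\chi_1u)\ge c(t)L^{2(d-1)/n}\|\chi_1u\|_N^2 .
\]
The bound \eqref{sq} applies to $\chi_2u$ with $Z=\R\times X_2$, uniformly in $L$. Since $\|\chi_1u\|_N^2+\|\chi_2u\|_N^2\ge\|u\|_N^2$, taking $t$ small and then $L$ large makes $\mu_G(g)$ as large as we wish.

\medskip
For 2 and 3 we choose smooth metrics $\gamma_j$ on $\R^n$, equal to $\Id$ outside $\{1<|x|<2\}$, and rapidly decreasing radii $r_j$. Let $\gamma=\gamma_j(x/r_j)$ on $\{r_j<|x|<2r_j\}$ and $\gamma=\Id$ elsewhere. Let $g=4(1+|x|^2)^{-2}\gamma$ on $S_n$.

\emph{2.} Take a perturbation $\gamma_\infty$ of $\Id$ in the annulus which is small in $C^2$ and not conformally flat. Its Yamabe constant $\mu_\infty$ lies in $(0,\mu_0)$. By continuity, there are $\gamma_j$ on the segment from $\Id$ to $\gamma_\infty$ whose Yamabe constants $\mu_j$ decrease strictly to $\mu_\infty$. Then $g$ satisfies $(H_\eta)$, by the classical Hardy inequality.

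If the $r_j$ decrease fast enough, there are almost minimizers for $\gamma_j$ whose rescaled supports avoid the other annuli. So $\mu(g)\le\mu_\infty$. Moreover, logarithmic cut-offs give a partition $\sum\chi_j^2=1$, where $\operatorname{supp}\chi_j$ meets only the $j$-th annulus, such that $W=\sum|d\chi_j|^2$ satisfies
\[
\varepsilon_j:=\|W\|_{n/2,\operatorname{supp}\chi_j}<\mu_j-\mu_\infty .
\]
For every nonzero $u\in H_1$,
\[
E(u)=\sum_j\Bigl(E(\chi_ju)-\int W\chi_j^2u^2\Bigr)\ge\sum_j(\mu_j-\varepsilon_j)\|\chi_ju\|_N^2>\mu_\infty\|u\|_N^2 .
\]
So $\mu(g)=\mu_\infty$ is not attained.

\emph{3.} Fix a nonzero cut-off $\chi$ supported in the annulus. Put $b=j^{-1}\chi\sin(\lambda x_1)$ and
\[
\gamma_j=dx_1^2+e^{2b}dx_2^2+e^{-2b}dx_3^2+dx_4^2+\dots+dx_n^2 .
\]
Its scalar curvature is $-2(\partial_1b)^2+O(1)$ as $\lambda\to\infty$. Choose $\lambda$ so that $I_{\gamma_j}(\chi)\le-j$. Then choose $r_j$ so small that $\|\gamma_j\|_{C^2}\le\log(1/r_j)$. The metric $g$ is continuous and lies in $H_2^p$ for all $p<n/2$.

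Suppose $u>0$, $u\in L^N$ and $L_gu=cu^{N-1}$ away from the singular point. For every test function $v$ supported there,
\[
E_g(v)\ge c\int u^{N-2}v^2\,dv\ge-|c|\,\|u\|_N^{N-2}\|v\|_N^2 .
\]
This contradicts $I_{\gamma_j}(\chi)\le-j$.
\end{proof}

\appendix
\section{Details of the second variation}

\begin{lemma}\label{second}
Let $\bar h$ be a symmetric, trace-free and divergence-free tensor on $\R^n$, with
\[
\int_{|y|<t}\bigl(|\partial\bar h|^2+t^{-2}|\bar h|^2\bigr)\le At^{n-3/2}\qquad(t\ge1).
\]
Then the infimum of \eqref{Qdef} over $w\in C_c^\infty(\R^n\setminus\{0\})$ is nonpositive. It is negative unless $\bar h$ is constant.
\end{lemma}

\begin{proof}
First let $\bar h$ be only trace-free, and let $\bar h$ and $w$ be smooth with compact support. The metrics $g_t=(U+tw)^{4/(n-2)}e^{-t\bar h}$ extend to the sphere. The metric $g_0$ is round, of curvature $4$. It is a critical point of
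\[
\mathcal S(g)=c_n\int R_g\,dv-\mu_0\vol(g)^{2/N}.
\]
For a metric of determinant one, the scalar curvature is \eqref{Rhat} plus the term $-\partial_i\partial_ja^{ij}$. For $a=e^{t\bar h}$ this gives
\[
R=-t\,\partial_i\partial_j\bar h_{ij}+t^2\bigl(-\tfrac14|\partial\bar h|^2-\dv(\bar h\dv\bar h)+\tfrac12|\dv\bar h|^2\bigr)+O(t^3).
\]
With $\dot g=\bigl(\frac4{n-2}\frac wU\Id-\bar h\bigr)g_0$, we deduce
\[
\tfrac12\mathcal S''(\dot g,\dot g)=\mathcal Q(\bar h,w)+c_n\int\dv\bar h\cdot\bigl(\bar h\nabla U^2+\tfrac12U^2\dv\bar h+2\nabla(Uw)\bigr)dy .
\]
Both sides are continuous for the norm whose square is
\[
\int\Bigl(|\partial\bar h|^2+\frac{|\bar h|^2}{1+|y|^2}\Bigr)U^2\,dy+\int|\nabla w|^2dy,
\]
because this norm controls that of $\dot g$ in $H_1(S_n)$. By density, $\mathcal Q(\bar h,w)=\frac12\mathcal S''(\dot g,\dot g)$ for the tensor of the lemma and for every $w\in L^N$ with $\nabla w\in L^2$.

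On the sphere, decompose
\[
-\bar hg_0=\theta+\mathcal L_Xg_0-\tfrac2n(\dv X)g_0,
\]
with $X\in H^2_2$ and with $\theta\in H_1$ trace-free and divergence-free. Choose $w=\frac{n-2}{2n}U\dv X$. Then $\dot g=\theta+\mathcal L_Xg_0$. Lie derivatives lie in the kernel of $\mathcal S''$. So by \cite[Theorem 4.60]{Bes},
\[
\mathcal Q(\bar h,w)=-\frac{c_n}4\int\bigl(|\nabla\theta|^2+8|\theta|^2\bigr)dv_{g_0}\le0 .
\]
This $w$ can be approximated by functions in $C_c^\infty(\R^n\setminus\{0\})$.

If $\theta=0$, then $-\bar h$ is the trace-free part of $\partial_iX_j+\partial_jX_i$. The equation $\dv\bar h=0$ then implies, in the Euclidean metric, $\Delta\dv X=0$ and $\Delta^2X=0$. So $\bar h$ is biharmonic and tempered, hence a polynomial. The growth bound forces it to be constant.
\end{proof}

\end{document}
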